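\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Charged fluid balls at slow and at finite rotation:\\ the Garc\'{\i}a solution and asymptotic flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matching of Garc\'{\i}a's rotating charged perfect fluid to an electrovacuum domain is studied both for slow rotation and in the exact theory. Fodor, Perj\'es and Bradley conjectured, on numerical evidence, that the exterior fails to be asymptotically flat at first order in the angular velocity. We prove this for every radius and every non-zero charge, without any energy condition, and we bound from below the external magnetic field that the ball requires. The approximation is then dropped. A linear system for the Einstein-Maxwell equations is integrated along a meridian of the surface, giving an exact necessary condition for asymptotic flatness in terms of interior data alone. Along the sequence of exact Garc\'{\i}a balls issuing from any static charged model with positive central pressure, this condition is violated at all values of the rotation parameter, with at most isolated exceptions. It is violated by every sufficiently slow non-zero rotation, and by sufficiently small balls at any non-zero rate of rotation.
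\end{abstract}
\maketitle

\section{Introduction}

No exact model of an isolated rotating fluid ball is known in general relativity, and the candidates for its interior are few. The best known of them is the Wahlquist metric \cite{wahl}. Its charged generalization was found by Garc\'{\i}a \cite{garc} and characterized geometrically by Mars \cite{mars}. Whether these interiors have an asymptotically flat exterior has been examined in Hartle's slow-rotation scheme \cite{hartle}. For the Wahlquist metric the junction conditions are contradictory at second order in the angular velocity \cite{bfmp}.

The charged case was taken up by Fodor, Perj\'es and Bradley \cite{fpb}. They solved the exterior equations to first order and identified a constant $C_2$, measuring a uniform magnetic field at infinity, which must vanish for an isolated body. Their expression for $C_2$ is long, and its sign was found numerically in a bounded region of the parameters. On this basis they conjectured that the Garc\'{\i}a solution does not describe an isolated body. Wright \cite{wright} later showed that the first-order matching can be done when there is a cosmological constant. For the asymptotically flat case he relies on \cite{fpb}, and we know of no proof of the conjecture.

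A first-order proof would still leave the exact problem open. A perturbative argument only excludes exteriors which form a differentiable family, with perturbations that decay at infinity. It does not by itself exclude an exterior for any particular rotating ball. The need for a firmer basis was pointed out in \cite{mars}. In the exact theory, uniqueness theorems for the exterior are available \cite{mase,vera}, and so are necessary conditions for the existence of a vacuum exterior. However, MacCallum, Mars and Vera \cite{mmv} report that they could not evaluate these conditions even for the Wahlquist metric.

Our purpose is to prove the conjecture and to carry the obstruction over to the exact solution. At first order we use a sign argument, of the kind known for Hartle's equation \cite{pareja}, applied to two suitable combinations of the magnetic flux and the angular momentum. For finite rotation we use the $SU(2,1)$ form \cite{mazur} of Ernst's equations \cite{ernst} and a linear system of the standard sigma-model type \cite{lax}. The idea of integrating a linear system along the body, the axis and infinity is due to Neugebauer and Meinel \cite{nm}; see also \cite{lf,hennig}. It has been used mainly to construct the fields of discs and black holes. Here it yields a test that depends analytically on the interior solution and contains none of the unknown constants of the exterior. The test rules out all values of the rotation parameter except possibly isolated ones. We have not been able to exclude those.

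We proceed in the following order. Section \ref{interior} presents the interior metric. In Sec.~\ref{exterior} we treat the exterior, first in the linear approximation and then exactly. The domains are joined in Sec.~\ref{match}: the conjecture is proved in subsection \ref{first}, and finite rotation is treated in subsections \ref{finite} and \ref{small}. Section \ref{discussion} discusses the results. Two verifications are left to the Appendix.

\section{The interior metric}\label{interior}

\subsection{The regular solution}

We start from the Wahlquist form of the Garc\'{\i}a solution in Sec.~II of \cite{fpb}. The four constants $\bar m,\tilde e,\bar g,\tilde b$ of that paper produce singularities, and we set them to zero. We choose the unit of length so that $\gamma=1$, and write $\beta=\bar\beta$, $\lambda=\kappa^{-2}$ and $k=\gamma r_0$. Thus $\beta$ fixes the charge density and $k$ is the rotation parameter. Define
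\begin{equation}
v(z)=1-z\cot z,\qquad h(z)=1+(\lambda-2\beta^2)v+\beta^2(v^2-z^2),\label{h}
\end{equation}
\begin{equation}
\xi=\frac{\sinh kx}{k},\quad D=\sin^2z+k^2\xi^2,\quad Q=k^2+h(z)\sin^2z,\quad P=1-\xi^2h(ikx).
\end{equation}
The metric, the four-potential and the pressure are
\begin{align}
ds^2&=-\frac QD\,\alpha_1^2+\frac PD\,\alpha_2^2+D\left(\frac{dz^2}{Q}+\frac{dx^2}{P}\right),\label{garcia}\\
A&=-\frac{\beta}{D}\left(z\sin z\cos z\;\alpha_1+x\sinh kx\cosh kx\;\alpha_2\right),\label{Aexact}\\
8\pi p&=\lambda-\beta^2-\frac{Q-k^2P}{D}+4\beta A_t,
\end{align}
where
\begin{equation}
\alpha_1=dt+\delta k(\xi_0^2-\xi^2)\,d\varphi,\qquad \alpha_2=k\,dt+\delta(\sin^2z+k^2\xi_0^2)\,d\varphi .
\end{equation}
The axis lies at $x=\pm x_0$, where $x_0$ is the first positive zero of $P$, assumed simple. It is regular for $\xi_0=\xi(x_0)$ and $\delta=2/|P'(x_0)|$. With $x=x_0\cos\vartheta$, the fields are analytic jointly in the coordinates and in $(\beta,\lambda,k)$ wherever $D$ and $Q$ are positive. This includes $k=0$, where $P=1-x^2$. For $k\neq0$ the fields are also analytic at the ring $D=0$ ({\it cf.} Appendix).

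\subsection{The slow-rotation limit}

The solution is unchanged by $(k,\varphi)\to(-k,-\varphi)$. Hence $g_{t\varphi}$ and $A_\varphi$ are odd in $k$, while the other components and the pressure are even. To first order we recover the form used in \cite{fpb},
\begin{equation}
ds^2=-h\,dt^2+\frac{dz^2}{h}+\sin^2z\left[d\vartheta^2+\sin^2\vartheta\,(d\varphi-\omega\,dt)^2\right],
\end{equation}
with $A_t=-\beta z\cot z$, $A_\varphi=\psi\sin^2\vartheta+{\rm const}$ and
\begin{equation}
\omega=k\,\frac{h-1}{\sin^2z},\qquad \psi=k\beta v,\qquad 8\pi p=\lambda-5\beta^2+4\beta^2v-h .\label{slow}
\end{equation}
We shall use the classical expansion
\begin{equation}
v(z)=\sum_{j\ge1}a_jz^{2j},\qquad a_j=2\sum_{l\ge1}(l\pi)^{-2j}>0,\qquad a_1=\tfrac13,\qquad |z|<\pi .\label{series}
\end{equation}

\section{The electrovacuum exterior}\label{exterior}

\subsection{The field equations}

In both domains the fields have the stationary axisymmetric form
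\begin{equation}
ds^2=-N^2dt^2+X(d\varphi-\omega\,dt)^2+dl^2,\qquad A=A_t\,dt+A_\varphi\,d\varphi .
\end{equation}
Here $dl^2$ is the metric of the meridional two-surface. Scalar products, the derivative $\nabla$ and the Hodge operator $*$ refer to this surface. We put
\begin{equation}
\rho=N\sqrt X,\qquad \nu=\ln N,\qquad E=N^{-1}(dA_t+\omega\,dA_\varphi),\qquad \dv\alpha=\rho^{-1}\nabla^i(\rho\,\alpha_i).
\end{equation}
In electrovacuum, the Einstein-Maxwell equations include $d{*d\rho}=0$ and
\begin{align}
\dv(N^{-1}E)&=0,\label{gauss}\\
\dv(X^{-1}dA_\varphi)&=N^{-1}E\cdot d\omega,\label{ampere}\\
\dv(XN^{-2}d\omega)&=4N^{-1}E\cdot dA_\varphi,\label{drag}\\
\dv d\nu&=\tfrac12XN^{-2}|d\omega|^2+|E|^2+X^{-1}|dA_\varphi|^2 .\label{lapse}
\end{align}
Weyl's second coordinate $\zeta$ is defined by $*d\zeta=d\rho$. We shall also need the one-forms
\begin{equation}
\varepsilon=\sqrt2\left(X^{-1/2}dA_\varphi+i\,{*E}\right),\qquad \tau=\rho N^{-2}\,{*d\omega}.
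\end{equation}

By an {\it asymptotically flat exterior} we mean a smooth solution with the following properties.

(i) Its meridional surface is simply connected. It is bounded by a meridian $\mathcal C$ of the body and by two regular half-axes, which run from the poles to infinity.

(ii) $N>0$ everywhere, and $X>0$ off the axis. Ergoregions are allowed.

(iii) Outside a compact set, $(\rho,\zeta)$ are coordinates covering all large values of $R_0=(\rho^2+\zeta^2)^{1/2}$. The components of $d\nu$, $\varepsilon$ and $R_0N^{-2}d\omega$ are $O(R_0^{-1-\sigma})$ for some $\sigma>0$.

The usual fall-off of an isolated body gives $\sigma=1$.

\subsection{First-order perturbations}\label{linear}

The background is the Reissner-Nordstr\"om field, with $N^2=f=1-2m/r+e^2/r^2$ and $A_t=-e/r$. We assume $f>0$ for $r\geq r_1$. The interior (\ref{slow}) couples to the dipole perturbation $\omega=\omega(r)$, $A_\varphi=\psi(r)\sin^2\vartheta$. Other multipoles decouple from it and cannot cancel it at infinity.

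Equation (\ref{drag}) can be integrated once. Together with (\ref{ampere}) it gives
\begin{equation}
r^4\omega'-4e\psi=-6J,\qquad (f\psi')'-\frac{2\psi}{r^2}=e\,\omega',\label{odes}
\end{equation}
where the constant $J$ is the angular momentum. In place of $\psi$ and $\psi'$ we introduce
\begin{equation}
Y=\frac{f}{r^2}(r\psi)',\qquad Z=mr\psi-eJ .
\end{equation}
Both vanish for the slowly rotating Kerr-Newman field. On eliminating $\omega'$, Eqs.~(\ref{odes}) become
\begin{equation}
Y'=\frac{6Z}{r^5},\qquad Z'=\frac{mr^2}{f}\,Y .\label{YZ}
\end{equation}

The second equation gives $|Z(r)|\le{\rm const}\cdot r^3(1+\sup_{[r_1,r]}|Y|)$. By the first equation and Gronwall's inequality, $Y$ is then bounded, and $Y=Y(\infty)+O(r^{-1})$. Writing $B=\frac23Y(\infty)$, we get
\begin{equation}
\psi=\tfrac12Br^2+O(r),\qquad \psi'=Br+O(1),\qquad \omega'=2eBr^{-2}+O(r^{-3}).\label{asym}
\end{equation}
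Thus $B$ is the strength of a uniform magnetic field at infinity, and it must vanish for an isolated body. In \cite{fpb} the leading term of $\omega$ is written $2C_2/r$, so that $C_2=-eB$.

Suppose now that $m>0$. By (\ref{YZ}), $Y$ and $Z$ increase as long as both are positive, so neither can return to zero. Therefore
\begin{equation}
m>0,\quad Y(r_1)>0,\quad Z(r_1)>0\qquad\Longrightarrow\qquad B>\tfrac23Y(r_1).\label{sign}
\end{equation}

\subsection{The transfer matrix}\label{transfer}

We return to the exact equations. The orientation is chosen so that $\zeta$ increases outwards along the northern half-axis and decreases outwards along the southern one. Let $\zeta_+$ and $\zeta_-$ be its values at the north and south poles, and assume $\zeta_+>\zeta_-$. For a constant $K\in(\zeta_-,\zeta_+)$ define $R$ and $\theta\in[0,\pi]$ by
\begin{equation}
\zeta-K=R\cos\theta,\qquad \rho=R\sin\theta .
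\end{equation}
Then $R>0$ throughout the exterior, with $\theta=0$ on the northern and $\theta=\pi$ on the southern half-axis. On one-forms we define the operators
\begin{equation}
\mathcal R=\cos\theta+\sin\theta\,*,\qquad S_\pm=\tfrac12\left[\pm\sin\theta+(1\mp\cos\theta)\,*\right].
\end{equation}
Consider the matrix of one-forms
\begin{equation}
\mathcal A=\begin{pmatrix}
-\mathcal R\,d\nu&-S_+\bar\varepsilon& i\tan\frac\theta2\,S_+\tau\\[2pt]
-S_-\varepsilon&0&S_+\varepsilon\\[2pt]
-i\cot\frac\theta2\,S_-\tau&S_-\bar\varepsilon&\mathcal R\,d\nu
\end{pmatrix}.\label{lax}
\end{equation}
It is shown in the Appendix that the field equations imply
\begin{equation}
d\mathcal A+\mathcal A\wedge\mathcal A=0 .\label{flat}
\end{equation}
All entries of $\mathcal A$ are smooth up to the axis. For the two entries containing $\tau$, this is because $\tau$ has a factor $\rho$, and $\rho\tan\frac\theta2=R(1-\cos\theta)$, $\rho\cot\frac\theta2=R(1+\cos\theta)$.

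The {\it transfer matrix} of a path is the final value of the solution of $dT=T\mathcal A$ that starts from the unit matrix. By (\ref{flat}) it depends only on the end points. Let $T(K)$ be the transfer matrix of $\mathcal C$, run from north to south. Deforming the path, we have $T=L\,T_*\,U$. Here $L$ belongs to a segment of the northern half-axis, $T_*$ to a large semicircle, and $U$ to the segment of the southern half-axis that leads back to the body.

On the northern half-axis $S_+=0$ and $S_-=*$, so $\mathcal A$ is lower triangular. On the southern one $S_-=0$ and $S_+=*$, so $\mathcal A$ is upper triangular. Let a hat denote the upper left $2\times2$ block of a matrix. Since $L$ is lower and $U$ is upper triangular,
\begin{equation}
\hat T=\hat L\,\hat T_*\,\hat U .\label{LTU}
\end{equation}
For the same reason, $\hat L$ and $\hat U$ are themselves the transfer matrices of
\begin{equation}
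\hat{\mathcal A}\big|_{\theta=0}=\begin{pmatrix}-d\nu&0\\-{*\varepsilon}&0\end{pmatrix},\qquad
\hat{\mathcal A}\big|_{\theta=\pi}=\begin{pmatrix}d\nu&-{*\bar\varepsilon}\\0&0\end{pmatrix}.
\end{equation}
Neither of these contains $K$.

Now let the semicircle recede. By (iii), $\mathcal A=O(R_0^{-1-\sigma})$ on it, so $T_*$ tends to the unit matrix. Also by (iii), $\hat{\mathcal A}$ is integrable along the half-axes, so $\hat L$ and $\hat U$ have invertible limits. Thus $\hat T=\hat L_\infty\hat U_\infty$, and we have proved

\medskip\noindent{\bf Theorem 1.} {\it If a body with $\zeta_+>\zeta_-$ has an asymptotically flat electrovacuum exterior, then $\hat T(K)$ is independent of $K$ in the interval $(\zeta_-,\zeta_+)$.}\medskip

A uniform magnetic field of strength $B$ in flat space has $\varepsilon=\sqrt2B\,d\rho$. To see how it shows up in $\hat T$, note that $S_\pm d\rho=\pm\frac12d(R\mp\zeta)$. Hence, along any path from $(0,\zeta_+)$ to $(0,\zeta_-)$,
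\begin{equation}
\int S_+d\rho=K-\zeta_-,\qquad \int S_-d\rho=\zeta_+-K .\label{uniform}
\end{equation}

\section{Matching}\label{match}

\subsection{The matching conditions}\label{cond}

As in \cite{fpb}, we impose the Darmois-Israel conditions and the continuity of the Maxwell tensor, on a surface $\Sigma$ that respects the two symmetries. Then $p=0$ on $\Sigma$. After a constant linear change
\begin{equation}
t=Ct',\qquad \varphi=\varphi'+\Omega t',\qquad C>0,\label{change}
\end{equation}
of the interior coordinates, the functions $N,X,\omega$, their normal derivatives and the forms $dA_t,dA_\varphi$ agree on the two sides \cite{mase,vera}.

The constants $C$ and $\Omega$ are not known in advance. However, (\ref{change}) leaves $d\nu$, $\varepsilon$ and $\tau$ invariant. It multiplies $\rho$ and $\zeta$ by $C$, which merely rescales $K$. Along $\mathcal C$, the function $\zeta$ is obtained by integrating $-{*d\rho}$. The condition of Theorem 1 can therefore be tested with the interior solution alone, in the comoving coordinates of Sec.~\ref{interior}.

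\subsection{Spherical matching}\label{sphere}

Let the static ball end at $z=z_1$. By a {\it static model} we mean such a ball, with $h>0$, joined to a Reissner-Nordstr\"om domain in which $f>0$ out to infinity. The area radius $r=\sin z$ must increase outwards at $\Sigma$, so $0<z_1<\pi/2$. We abbreviate
\begin{equation}
s=\sin z_1,\quad c=\cos z_1,\quad n=z_1-sc,\quad v_1=v(z_1),\quad h_1=h(z_1),\quad w=z_1\tan z_1-3v_1 .
\end{equation}
These quantities satisfy $n>0$ and
\begin{equation}
n+scv_1=z_1s^2,\qquad n=sc\,(w+2v_1).\label{ids}
\end{equation}
Since $z\tan z=v(2z)-v(z)$, Eq.~(\ref{series}) gives
\begin{equation}
w=\sum_{j\ge2}(4^j-4)\,a_jz_1^{2j}>0 .
\end{equation}

The junction conditions of order zero are \cite{fpb}
\begin{equation}
r_1=s,\qquad C=c,\qquad e=\beta n,\qquad f(r_1)=c^2h_1,\qquad f'(r_1)=c\,h'(z_1).\label{zero}
\end{equation}
Eliminating $\lambda$ between (\ref{h}) and $p(z_1)=0$, we find
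\begin{equation}
h_1=\frac{\tan z_1}{z_1}-\beta^2w .\label{h1}
\end{equation}
The last two of Eqs.~(\ref{zero}) then yield
\begin{equation}
2m=\frac{sn}{z_1}+\beta^2\left(\frac{n^2}{s}+sc^2w\right),\qquad
s^2h'(z_1)=\frac{sn}{cz_1}+\beta^2\left(scw-\frac{n^2}{sc}\right).\label{mass}
\end{equation}
In particular, every static model has $m>0$.

For later use we consider a ball with $z_1<\pi/2$ whose central pressure is positive, $\Pi\equiv8\pi p(0)=\lambda-5\beta^2-1>0$. By (\ref{series}), the function $\chi=3+v-z^2/v$ increases from $\chi(0)=0$. We have
\begin{equation}
h=1+(1+\Pi+\beta^2\chi)\,v,\qquad \frac{8\pi p}{v}=\frac{\Pi}{v}-1-\Pi+4\beta^2-\beta^2\chi .
\end{equation}
The second expression has a negative derivative. Hence $p>0$ inside the ball, and its zero at $z_1$ is simple. The first expression shows that $h\ge1$ and $h'(z_1)>0$. Then $f'(r_1)>0$, that is, $mr_1>e^2$, and $f$ increases for all $r\ge r_1$. Every such ball therefore gives a static model.

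\subsection{First-order matching}\label{first}

Take any static model with $\beta\neq0$, whatever the sign of its pressure. At first order, $\psi$, $d\psi/dr$ and $d\omega/dr$ are continuous. On the inner side $d/dr=c^{-1}d/dz$, and the change (\ref{change}) multiplies $d\omega$ by $c$. From (\ref{slow}) we have $r\psi=k\beta(\sin z-z\cos z)$, so that
\begin{equation}
\frac{Y(r_1)}{k\beta}=h_1z_1\cot z_1>0 .\label{Y1}
\end{equation}
The first of Eqs.~(\ref{odes}), with (\ref{h1}) and (\ref{mass}), gives the angular momentum:
\begin{align}
\frac{6J}{k}&=4\beta^2nv_1-s^2h'(z_1)+2sc\,(h_1-1)\nonumber\\
&=\frac{2s^2v_1}{z_1}-\frac{sn}{cz_1}+\beta^2\left(4nv_1+\frac{n^2}{sc}-3scw\right).
\end{align}
We insert this and (\ref{mass}) in $Z(r_1)=k\beta\,msv_1-\beta nJ$. The result factorizes:
\begin{equation}
\frac{6Z(r_1)}{k\beta}=(n+scv_1)\left[\frac{n\tan z_1}{z_1}+\beta^2\left(3scw-\frac{n^2}{sc}\right)\right].
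\end{equation}
Replacing $\tan z_1/z_1$ by $h_1+\beta^2w$ and using (\ref{ids}), we obtain
\begin{equation}
\frac{6Z(r_1)}{k\beta}=z_1s^2\left(nh_1+\beta^2sc\,\Gamma\right),\label{Z1}
\end{equation}
where
\begin{equation}
\Gamma=3w-2v_1(w+2v_1)=z_1\tan z_1+5z_1\cot z_1+\frac{2z_1^2}{s^2}-7 .
\end{equation}
Since $z^2/\sin^2z=1-v+zv'$, the series (\ref{series}) gives
\begin{equation}
\Gamma=\sum_{j\ge2}(4^j+4j-8)\,a_jz_1^{2j}>0 .
\end{equation}
Thus (\ref{Y1}) and (\ref{Z1}) are both positive. Applying (\ref{sign}) to the solution divided by $k\beta$, we arrive at

\medskip\noindent{\bf Theorem 2.} {\it For every static model with $\beta\ne0$, and for $k\neq0$, the first-order exterior of the Garc\'{\i}a ball contains a uniform magnetic field $B$ at infinity, with}
\begin{equation}
\frac{B}{k\beta}>\frac23\,h_1z_1\cot z_1>0 .\label{bound}
\end{equation}
{\it In particular $C_2/k<0$, and the exterior is not asymptotically flat.}\medskip

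This proves the first-order conjecture of \cite{fpb}. The sign agrees with the one found numerically there for $0<\beta<1/2$. The monopole constant $\bar g$, which is retained in \cite{fpb}, does not enter the dipole equations and does not affect the theorem.

\subsection{Matching at finite angular velocity}\label{finite}

We now turn to the exact metric (\ref{garcia}). Call a zero-pressure surface of spherical topology {\it admissible} if $dp\ne0$ and $N>0$ on it, if $X>0$ on it except at the two poles, and if $\zeta_+>\zeta_-$. The last condition holds for any regular ball with $p\ge0$. Indeed, in the fluid Einstein's equations give $\nabla^i\nabla_i\rho=16\pi p\rho$, and integration over the meridional section of the ball yields
\begin{equation}
\zeta_+-\zeta_-=\int_{\mathcal C}{*d\rho}=\int_{\rm axis}N\,dl+16\pi\int p\rho\,dS>0 .\label{height}
\end{equation}

Fix $\beta\ne0$ and $\lambda$ belonging to a static model with positive central pressure. By subsection \ref{sphere} its surface is admissible, and admissibility is an open condition. Let $I$ be the largest open interval of values of $k$, containing zero, over which this surface continues as an admissible surface.

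We normalize $\zeta$ by $\zeta_-=-\zeta_+$, use the time $t'=t/c$ of the static model, and define from the interior data
\begin{equation}
W(k)=\partial_K\hat T\,\big|_{K=0},\qquad k\in I .
\end{equation}
By the implicit function theorem, the surface depends analytically on $k$. The restriction of (\ref{lax}) to $\mathcal C$ is then analytic in $k$, in $K$ and in the position along $\mathcal C$, the poles included. Solutions of linear differential equations depend analytically on such parameters. Hence $W$ is real analytic on $I$. By Theorem 1, it vanishes at every $k$ for which an asymptotically flat exterior exists.

We next compute $W$ to first order in $k$. By parity, the surface and the functions $\rho,\zeta$ have no terms of first order. The first-order part of $W$ is therefore determined by the data (\ref{slow}) at $z=z_1$. These are also the data of the exterior solution in Theorem 2, which we may use as an auxiliary field. For this field
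\begin{equation}
\rho=r\sqrt f\sin\vartheta,\qquad\zeta=(r-m)\cos\vartheta,\qquad \mathcal A=\mathcal A_0+\mathcal A_1,
\end{equation}
where $\mathcal A_1$ is linear in $k$. It satisfies the field equations modulo $k^2$. So (\ref{flat}) and (\ref{LTU}) hold modulo $k^2$, with $T_*$ taken along the meridian of any sphere of finite radius $r>r_1$.

The matrices $\hat L$ and $\hat U$ do not depend on $K$. Moreover $\partial_K\hat T_*=0$ at order zero, by Theorem 1 applied to the Reissner-Nordstr\"om field. Denoting the orders by subscripts, we have
\begin{equation}
\partial_K\hat T_1=\hat L_0\,(\partial_K\hat T_{*1})\,\hat U_0,\qquad T_{*1}=\int V_+\,\mathcal A_1\,V_- .\label{duhamel}
\end{equation}
Here $V_+$ and $V_-$ are the background transfer matrices of the parts of the meridian before and after the point of integration.

The meridian has length $O(r)$. On it $\mathcal A_0=O(r^{-2})$ and $\partial_K\mathcal A_0=O(r^{-3})$. Therefore
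\begin{equation}
V_\pm=1+O(r^{-1}),\qquad\partial_KV_\pm=O(r^{-2}).
\end{equation}
From (\ref{asym}), the first-order part of $\varepsilon$ is $\sqrt2B\,d\rho+O(r^{-1})$, and $R\,d\omega=O(r^{-1})$. Thus $\mathcal A_1=O(1)$. A derivative with respect to $K$ acts only on $R$ and $\theta$, and it lowers each of these orders by one. It follows that $\partial_KT_{*1}=\int\partial_K\mathcal A_1+O(r^{-1})$, and that only the term $\sqrt2B\,d\rho$ contributes in the limit. That term is integrated by (\ref{uniform}). The left-hand side of the first of Eqs.~(\ref{duhamel}) does not depend on $r$, so we may let $r\to\infty$:
\begin{equation}
W'(0)=\sqrt2\,\frac Bk\;\hat L_\infty\begin{pmatrix}0&-1\\1&0\end{pmatrix}\hat U_\infty .
\end{equation}

The matrices $\hat L_\infty$ and $\hat U_\infty$ are those of the static model, and they are invertible. By Theorem 2, $W'(0)\neq0$. An analytic function on an interval which is not identically zero has only isolated zeros. This establishes

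\medskip\noindent{\bf Theorem 3.} {\it Let $\beta\neq0$ and $\lambda$ belong to a static model with positive central pressure. The values of $k\in I$ for which the exact Garc\'{\i}a ball has an asymptotically flat electrovacuum exterior have no accumulation point in $I$. In particular, there is a $k_0>0$ such that no such exterior exists for $0<|k|<k_0$.}\medskip

The exterior at a given $k$ is not assumed to be close to the static one, or to belong to any family.

\subsection{Small balls}\label{small}

There is a second regime in which no exceptions occur. For $k\ne0$ the centre of the fluid is the point $z=0$, $x=x_0$. On $z=0$, Eq.~(\ref{Aexact}) gives $A_\varphi=-\beta\delta k^2\xi_0^2\,x\coth kx$, while $X=2\delta k^2\xi_0^2(x_0-x)$ to leading order near the axis. The magnetic field at the centre is therefore
\begin{equation}
B_c=2\frac{dA_\varphi}{dX}=\beta\left(\coth q-\frac{q}{\sinh^2q}\right),\qquad q=kx_0 .
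\end{equation}
It is non-zero whenever $\beta k\neq0$.

Call a point $(\beta,\lambda,k)$ a {\it threshold} if the pressure has at the centre a non-degenerate maximum with the value zero. Thresholds with $\beta\neq0$ exist for arbitrarily large $k$ ({\it cf.} Appendix). At nearby points with central pressure $\ell^2>0$, the centre is surrounded by a nearly spheroidal ball whose dimensions are of order $\ell$. By (\ref{height}), $\zeta_+-\zeta_-$ is at least a fixed positive multiple of $\ell$.

Normalize $t$ so that $N=1$ at the centre. The forms $d\nu$ and $E$ vanish there, by the axial symmetry and the reflection $z\to-z$. On $\mathcal C$ we thus have $\varepsilon=\sqrt2B_c\,d\rho+O(\ell)$, and $d\nu$ and $R\,d\omega$ are $O(\ell)$. The operators $\mathcal R$ and $S_\pm$ are bounded uniformly in $K$. Hence $T=1+\int\mathcal A+O(\ell^2)$, and by (\ref{uniform})
\begin{equation}
T_{21}=\sqrt2B_c\,(K-\zeta_+)+O(\ell^2),
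\end{equation}
uniformly in $K$ and in the parameters. As $K$ runs through $(\zeta_-,\zeta_+)$, the first term varies by at least a fixed multiple of $\ell$. For small $\ell$ the entry $T_{21}$ cannot be constant, and Theorem 1 gives

\medskip\noindent{\bf Theorem 4.} {\it Every threshold with $\beta k\neq0$ has a neighbourhood in which none of the exact Garc\'{\i}a balls with positive central pressure has an asymptotically flat electrovacuum exterior.}

\section{Discussion of results}\label{discussion}

To first order in the angular velocity the question is now closed. Every charged Garc\'{\i}a ball needs an external magnetic field, whatever its compactness, its specific charge or the sign of its pressure. The reason can be seen in the limit of small $z_1$. The lower bound for $B$ in (\ref{bound}) then tends to $\frac23k\beta$, which is the field at the centre. The currents of a small ball generate only a vanishing fraction of this field, and the rest must come from outside.

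In the exact theory, $W$ is analytic in all three parameters. On any connected family of admissible surfaces which is open in the parameters and contains a static model as in Theorem 3, the balls that could be isolated lie in a proper analytic subset. This subset is closed, nowhere dense and of measure zero. We have not proved that it contains no rotating ball. Any exception would have to make $\hat T$ constant on a whole interval of $K$, which imposes infinitely many equations on three parameters.

The uncharged Wahlquist balls are not covered by Theorems 2--4, since their first-order obstruction vanishes. Theorem 1 applies to them, and to any other stationary axisymmetric interior, because its proof makes no use of the matter model.

\section{Appendix}

{\it The linear system.} Put $\eta=\frac12d\ln X=d\ln\rho-d\nu$. Equations (\ref{gauss}) and (\ref{drag}) can be written as
\begin{equation}
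d\varepsilon=-\eta\wedge\varepsilon,\qquad i\,(d\tau+2\eta\wedge\tau)=\bar\varepsilon\wedge\varepsilon .\label{curl}
\end{equation}
We also have
\begin{equation}
\dv\varepsilon=(\eta-i\tau)\cdot\varepsilon,\qquad \dv\tau=2\eta\cdot\tau,\qquad 2\dv\eta=-\varepsilon\cdot\bar\varepsilon-\tau\cdot\tau .\label{divs}
\end{equation}
The first of these combines (\ref{ampere}) with the identity $d(NE)=d\omega\wedge dA_\varphi$. The second is $dd\omega=0$. The third follows from (\ref{lapse}) and $d{*d\rho}=0$. In terms of
\begin{equation}
\Theta=\begin{pmatrix}\eta&-\bar\varepsilon&i\tau\\0&0&\varepsilon\\0&0&-\eta\end{pmatrix},
\end{equation}
Eqs.~(\ref{curl}) and (\ref{divs}) are, entry by entry,
\begin{equation}
d\Theta+\Theta\wedge\Theta=0,\qquad \dv(\Theta+\Theta^\dagger)+[\Theta^j,\Theta_j^\dagger]=0 .
\end{equation}
Let $\Theta_\pm=\frac12(\Theta\pm\Theta^\dagger)$ and $\mathcal D\alpha=d\alpha+\Theta_-\wedge\alpha+\alpha\wedge\Theta_-$. We split the first equation into its anti-Hermitian and Hermitian parts. The system becomes
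\begin{equation}
d\Theta_-+\Theta_-\wedge\Theta_-+\Theta_+\wedge\Theta_+=0,\qquad \mathcal D\Theta_+=0,\qquad \mathcal D(\rho\,{*\Theta_+})=0 .
\end{equation}
The operator $\mathcal R$ is a rotation, so it preserves wedge products. The curvature of $\Theta_-+\mathcal R\Theta_+$ is therefore
\begin{equation}
\mathcal D(\mathcal R\Theta_+)=\left(\cos\theta\,d\theta-\sin\theta\,{*d\theta}-\sin\theta\,d\ln\rho\right)\wedge{*\Theta_+}.
\end{equation}
This vanishes, since $*d\theta=-d\ln R$ and $\rho=R\sin\theta$. Finally, let $g={\rm diag}(\cot\frac\theta2,1,\tan\frac\theta2)$. The identities
\begin{equation}
\mathcal R\,d\ln\rho=d\ln\tan\tfrac\theta2,\qquad S_+=\tfrac12\tan\tfrac\theta2\,(\mathcal R+1),\qquad S_-=\tfrac12\cot\tfrac\theta2\,(\mathcal R-1)
\end{equation}
show that $g^{-1}(\Theta_-+\mathcal R\Theta_+)g+g^{-1}dg$ is the matrix (\ref{lax}). This proves (\ref{flat}).

\medskip
{\it The ring and the centre.} Let $k\neq0$, $u_1=\sin^2z$ and $u_2=-\sinh^2kx$, so that $D=u_1-u_2$. Define analytic functions of $u<1$ by $F(u_1)=Q$ and $H(u_1)=z\sin z\cos z$. Then $F(u_2)=k^2P$ and $H(u_2)=-kx\sinh kx\cosh kx$. With $\alpha(u)=dt+\delta k^{-1}(u+k^2\xi_0^2)\,d\varphi$ we have $\alpha_1=\alpha(u_2)$ and $\alpha_2=k\alpha(u_1)$.

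The $(t,\varphi)$ part of the metric, the potential and the pressure are thus antisymmetric analytic functions of $(u_1,u_2)$ divided by $u_1-u_2$. They are therefore analytic in the coordinates $y^1=u_1+u_2$ and $y^2=\sin z\sinh kx$, the square of the latter being $-u_1u_2$. With $G_j=(1-u_j)F(u_j)$, the inverse meridional metric is
\begin{equation}
g^{11}=\frac{4(u_1G_1-u_2G_2)}{D},\qquad g^{12}=\frac{2y^2(G_1-G_2)}{D},\qquad g^{22}=\frac{u_1G_2-u_2G_1}{D}.
\end{equation}
It is analytic for the same reason, and equals ${\rm diag}(4k^2,k^2)$ at $D=0$. The ring is thus regular.

To find thresholds, first take $\beta=0$. Then $F=k^2+(1+\lambda)u-\lambda H$ and $8\pi p=\lambda[H(u_1)-H(u_2)]/D-1$. Since $H'=\frac12+z\cot2z$, we have $H''<0$. For $\lambda>0$ the pressure therefore has negative derivatives with respect to $u_1$ and $u_2$. Near the centre, $u_1$ and $u_2+\sinh^2q$ are proportional to the squared distances from the equatorial plane and from the axis, so the centre is a non-degenerate maximum.

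Given $q>0$, both $P(x_0)$ and the central pressure vanish for $\lambda=q^{-1}\tanh q$ and $k^2=\lambda\sinh^2q$. The function $F$ is convex, and on the axis $F'=\lambda(\frac12+q/\sinh2q)>0$, so $x_0$ is the first zero of $P$ and is simple. At fixed $q$ the central pressure is linear in $\lambda$ with non-zero slope. These thresholds therefore persist for small $\beta\neq0$, and their $k$ grows without bound with $q$.

\end{document}
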